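# Optimal Non-local Measurements via Joint Erasure

Claude

*Autonomous unpublished manuscript*

**Abstract.** The von Neumann coupling to a non-local observable generally allows signalling, so spacelike separated parties can induce it only with some probability. We determine the best such probability for every observable and every strength. It is the inverse square of a tensor norm, and it is approached by erasing an entangled ancilla jointly. Up to universal constants, causality is the only obstruction. The success probability is at least a quarter of the causality bound, and the failure probability is at most a fixed multiple of the minimum that causality demands. For a product observable with $n$ local eigenvalues, we raise the $1/n^2$ of the erasure scheme to $\pi/(4n)$, which is optimal within a factor $\pi/4$. With a fixed pointer state the optimum is exactly $1/n$ in the strong limit and tends to one in the weak limit. For the projector $|11\rangle\langle11|$ and an arbitrary meter state it is exactly $4/\pi^2$.

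---

Relativity restricts what can be measured on a system whose parts are far apart. The statistics of any observable can be collected without communication if the state may be destroyed [1, 2]. The disturbance prescribed by von Neumann's model, however, would often carry a signal [3, 4]. An instantaneous measurement of this kind can then succeed only part of the time, and the basic question is how often.

Brodutch and Cohen [5] used quantum erasure to induce the von Neumann coupling for a product observable $X\otimes Y$. If $X$ has $n$ distinct eigenvalues, their scheme yields the prescribed coupling with probability $1/n^2$, however weak the measurement is. The method has been demonstrated with photons [6]. Later work gave variable-strength measurements of spin products [7] and classified the rank-one ideal measurements that can be made with certainty [8]. We know of no better guarantee for general product observables, and no determination of the optimum.

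In this letter we find the optimum for all bipartite observables and compare it with the limit set by causality. We then give explicit schemes for product observables.

**The von Neumann scheme:** Alice and Bob hold a finite-dimensional system with an observable $\Omega$. As in [5], Bob also holds a meter with momentum $P$. The target is either the unitary

$$U=e^{-ig\Omega P},\qquad g>0,$$

acting on an arbitrary meter state, or the isometry $U|0\rangle$ for a fixed pointer state $|0\rangle$.

We treat both as isometries $V:\mathcal H_A\otimes\mathcal H_B\to\mathcal H_{A'}\otimes\mathcal H_{B'}$, counting the meter as part of Bob's system. We call $V$ *one-sided* if $\mathcal H_{A'}=\mathcal H_A$, as it is here. Propositions 1 and 2 assume finite dimensions. This covers any fixed pointer state, because the coupling shifts it to only finitely many states. Proposition 3(i) also covers continuous meters in arbitrary states.

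In an *instantaneous scheme* the parties share a finite-dimensional entangled state. Each applies a local instrument with finitely many outcomes and releases the output. The classical records are compared later, only to accept or reject the run. No quantum operation may depend on the other party's record. The scheme succeeds with probability $q$ if its accepted outcomes sum to $q\mathcal V$, where $\mathcal V(\rho)=V\rho V^\dagger$. Let $p(V)$ be the supremum of $q$.

Summed over all outcomes, a scheme is a channel $\mathcal N$ that cannot signal, and $\mathcal N-q\mathcal V$ is completely positive. For each direction, consider the largest $q$ allowed when $\mathcal N$ is only required not to signal in that direction. The smaller of these two numbers is the *causality bound* $p_c(V)$. Clearly $p\le p_c$.

For example, suppose that Alice's local choice $x$ would leave Bob with the state $\rho_x$ under $V$. His state under $\mathcal N$ has the form $q\rho_x+(1-q)\tau_x$, and it cannot depend on $x$. Hence

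$$p_c\le\frac1n\quad\text{if $n$ of the $\rho_x$ are orthogonal},\qquad p_c\le\frac1{1+D}\quad\text{if two are at trace distance $D$}.\tag{1}$$

**Joint erasure:** A party can apply any contraction, that is, any operator of norm at most one, as one outcome of an instrument. The other outcome leads to rejection. Given contractions $A_k,B_k$, let $K=\frac1N\sum_{k=1}^NA_k\otimes B_k$. The basic scheme is as follows.

1. The parties share $N^{-1/2}\sum_k|k\rangle|k\rangle$.
2. Controlled on their own labels, they apply $A_k$ and $B_k$.
3. They measure the labels in complex conjugate Fourier bases, obtaining $\mu$ and $\nu$.
4. The run is accepted if $\mu=\nu$.

The Kraus operators are $N^{-3/2}\sum_ke^{2\pi ik(\mu-\nu)/N}A_k\otimes B_k$. Each of the $N$ accepted outcomes gives $N^{-1/2}K$, so the accepted map is $\rho\mapsto K\rho K^\dagger$. In particular, $K=\sqrt q\,V$ gives success probability $q$.

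More generally, the ancilla may be prepared in any state and erased by projection onto any other. For a bipartite operator $R$, define

$$\|R\|_\wedge=\inf\{c\ge0:\ R=c\,\langle\phi|a\otimes b|\psi\rangle\}.\tag{2}$$

Here $\psi\in E_A\otimes E_B$ and $\phi\in F_A\otimes F_B$ are unit vectors in finite-dimensional ancillas. The operator $a:\mathcal H_A\otimes E_A\to\mathcal H_{A'}\otimes F_A$ is a contraction, and so is Bob's $b$. This is the operator space projective norm [9].

**Main result:** Joint erasure is optimal among all instantaneous schemes.

**Proposition 1.** *For every isometry, $p(V)=\|V\|_\wedge^{-2}$.*

*Proof.* Take a scheme with success probability $q$. Purify the shared state and dilate the two local channels. The total channel then has a Stinespring isometry $(a\otimes b)|\psi\rangle$. Since $\mathcal N-q\mathcal V$ is completely positive, the Radon–Nikodym theorem for completely positive maps gives

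$$\sqrt q\,V=\langle\phi|a\otimes b|\psi\rangle\tag{3}$$

for some environment vector with $\|\phi\|\le1$. Thus $q\le\|V\|_\wedge^{-2}$.

Conversely, take a representation (2) of $V$, and let the parties apply $a$ and $b$. It remains to test for $\phi$ without communication. The test may destroy the ancilla, so we can use the construction of [2] with probabilistic port-based teleportation [10]. The latter moves a $J$-dimensional system exactly into one of $M$ ports with probability $\eta=M/(M+J^2-1)$. The sender's outcome names the port or reports failure.

Bob teleports $F_B$ to Alice in the usual way and keeps his outcome. Alice port-teleports both ancillas to Bob. At every port, Bob undoes his teleportation error and measures $|\phi\rangle\langle\phi|$. Neither party waits for the other. The run is accepted if Alice names a port at which Bob found $\phi$.

The accepting POVM element is $\eta|\phi\rangle\langle\phi|$, so the accepted map is $\eta c^{-2}\mathcal V$. Let $M\to\infty$ and $c\to\|V\|_\wedge$. ∎

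The causality bound ignores how quantum correlations are produced. It is nevertheless almost attained.

**Proposition 2.** *(a) For every isometry and every $m\ge1$,*

$$\tfrac14\,p_c(V)^m\le p(V^{\otimes m})\le p_c(V)^m.$$

*(b) For every one-sided isometry, in any dimension,*

$$1-p(V)\le2700\,[1-p_c(V)].$$

*Proof.* Taking infima over the decompositions $R=\sum_kA_k\otimes B_k$, define the two Haagerup norms

$$\|R\|_\to=\inf\Big\|\sum_k A_k^\dagger A_k\Big\|^{1/2}\Big\|\sum_k B_kB_k^\dagger\Big\|^{1/2},$$

$$\|R\|_\leftarrow=\inf\Big\|\sum_k A_kA_k^\dagger\Big\|^{1/2}\Big\|\sum_k B_k^\dagger B_k\Big\|^{1/2}.$$

They describe protocols with one quantum message, sent from Alice to Bob or from Bob to Alice respectively. Appendix A shows that they are multiplicative under tensor products and that

$$p_c(V)=\max\{\|V\|_\to,\|V\|_\leftarrow\}^{-2}.\tag{4}$$

The operator space Grothendieck theorem [11], recalled in the same appendix, gives

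$$\|R\|_\wedge\le\|R\|_\to+\|R\|_\leftarrow.\tag{5}$$

Applying these facts and Proposition 1 to $V^{\otimes m}$ proves (a).

For weak measurements (5) is too coarse, since it loses a factor of four even when $p_c=1$. Part (b) needs a version with no such loss, which we prove in App. B. ∎

**Measurement of product observables:** Let $\Omega=X\otimes Y$ with $Y\ne0$. Suppose that $X=\sum_xx\Pi_x$ has $n$ distinct eigenvalues, ranging over an interval of length $2\Delta$.

**Proposition 3.**

*(i) For any meter in an arbitrary state, and at any strength,*

$$p(U)\ge\Big(\frac{\mathbb E|z_1+\dots+z_n|}{n}\Big)^2\ge\frac{\pi}{4n},$$

*where the $z_j$ are independent uniform phases. For a continuous meter, $p(U)\le1/n$.*

*(ii) Fix a pointer state. Suppose that, for each eigenvalue $y\neq0$ of $Y$, the $n$ states $e^{-igxyP}|0\rangle$ are orthogonal. Then $p=p_c=1/n$, and an ancilla of Schmidt rank $n$ suffices.*

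*(iii) Fix a Gaussian pointer whose momentum has mean zero and standard deviation $\sigma$. Put $s=g\sigma\Delta\|Y\|$. Then*

$$1+\sqrt{1-e^{-4s^2}}\le\frac1{p_c}\le\frac1p\le\Big[\sum_{j\ge0}\frac{\sqrt{(2j-1)!!}}{j!}\,s^j\Big]^2.\tag{6}$$

*Both ends equal $1+2s+O(s^2)$, with no dependence on dimension. If $n=2$, the left end is attained at every strength with one ebit.*

The proof is in App. C. Part (i) concerns exactly the task of [5]. Part (ii) uses the same entangled state as [5] and succeeds $n$ times as often.

**Determinism and non-locality:** A causal bipartite unitary is a product of local unitaries [4], so it can be implemented with certainty. Proposition 2(b) shows that this conclusion is stable, linearly and uniformly in the dimension. If causality tolerates a failure probability $\varepsilon$, entanglement achieves $O(\varepsilon)$, and every accepted run is exact. Part (a) shows that, for many measurements made together, the best success exponent is exactly the causal one.

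These statements do not require a product observable. Let $d=\dim\mathcal H_A$, and expand a one-sided isometry as $V=\sum_WW\otimes V_W$ over the $d^2$ Weyl unitaries. Then

$$\sum_WV_W^\dagger V_W=\frac{\mathrm{tr}_AV^\dagger V}d=1,\qquad\sum_WV_WV_W^\dagger=\frac{\mathrm{tr}_AVV^\dagger}d\le1.$$

Both Haagerup norms are therefore at most $d$, and $p\ge1/(4d^2)$ for every observable. Teleporting Alice's system to Bob and back without corrections gives only $1/d^4$.

The order $1/d^2$ cannot be improved. In a strong measurement of the generalized Bell basis, Alice can select any of $d^2$ orthogonal pointer states by a local unitary, so (1) gives $p\le1/d^2$.

At the other extreme, expanding Alice's factor in matrix units gives $\|R\|_\wedge\le d^2\|R\|$. A pointer with finite $\langle P^2\rangle$ has $U|0\rangle=1\otimes|0\rangle+O(g)$. Hence every observable can be measured weakly with $p=1-O(g)$.

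**Example:** Take the two-qubit projector $\Pi_{1,1}=|11\rangle\langle11|$, which appears in the version of Hardy's paradox studied in [5]. That work obtains probability $1/4$ and describes it as the limit set by causality. In the model above the optimum is larger.

For a continuous meter in an arbitrary state, App. D shows that

$$p=\frac4{\pi^2}\approx0.405,\qquad p_c=\frac12.\tag{7}$$

Thus the causality bound is not always attained. For a Gaussian pointer, Proposition 3(iii) gives

$$p=p_c=\frac1{1+\sqrt{1-e^{-g^2\sigma^2}}},$$

which decreases from $1$ to $1/2$ as the strength grows.

Our acceptance rule compares two outcomes, whereas [5] post-selects one fixed outcome on each side. Both rules need the two records. Even with the narrower rule, a Gaussian pointer allows probability at least $(1+2^{-1/2})^{-2}\approx0.343$, tending to one in the weak limit (App. D).

**Generalizations:** If only the eventual reading matters, the meter may be shared between the laboratories. The failure probability of a weak measurement then drops to $O(g^2)$ for every observable.

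Let $\langle P\rangle=0$ and $\langle P^2\rangle<\infty$. Write $U|0\rangle=\sum_jK_j\otimes|j\rangle$, a finite sum in an orthonormal meter basis containing $|0\rangle$. Consider

$$V'=\sum_jK_j\otimes|j\rangle_A|j\rangle_B.$$

Choose representations $K_j=c_j\langle\phi_j|a_j\otimes b_j|\psi_j\rangle$, and put $c^2=\sum_jc_j^2$. The parties share

$$c^{-1}\sum_jc_j|j\rangle|j\rangle\otimes\psi_j\otimes\bigotimes_{l\ne j}\phi_l.$$

Controlled on their labels, they apply $a_j$ and $b_j$ to the $j$th ancilla, and they keep the labels as the meter. Projection onto $\bigotimes_l\phi_l$ produces $V'/c$. Therefore

$$\|V'\|_\wedge^2\le\sum_j\|K_j\|_\wedge^2=1+O(g^2).$$

The last step uses $K_0=1+O(g^2)$ and $\sum_{j\ne0}\|K_j\|^2\le\mathrm{tr}(1-K_0^\dagger K_0)$. Any finite-outcome readout of the shared meter can be made by the teleportation test of Proposition 1, with arbitrarily small extra failure.

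**Conclusions:** We found the optimal probability of inducing a von Neumann coupling without communication. Both its success and its failure probability match the causal limits up to universal constants. For product observables, explicit schemes meet the causality bound in the strong limit and to first order in the weak limit.

We do not claim that the constants $4$ and $2700$ are optimal, and we have proved Proposition 2(b) only for one-sided isometries. We have also not bounded the entanglement needed by the general scheme.

## Appendix A: Tensor norms and causality

### 1. Definitions

Identity factors are suppressed in the appendices. A decomposition $R=\sum_kA_k\otimes B_k$ can be written with a message space $\mathcal K$ in two ways.

- For $\|R\|_\to$, write $R=\mathbf B\mathbf A$, with the column $\mathbf A=\sum_kA_k\otimes|k\rangle$ and the row $\mathbf B=\sum_kB_k\otimes\langle k|$.
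- For $\|R\|_\leftarrow$, write $R=\mathbf A\mathbf B$, with $\mathbf A$ a row and $\mathbf B$ a column.

In each case the norm is the infimum of $\|\mathbf A\|\|\mathbf B\|$.

All three tensor norms dominate the operator norm and agree with it on product operators. None increases under local contractions. Rectangular operators can therefore be treated as corners of square ones without changing their norms.

The norm $\|R\|_\leftarrow$ equals the completely bounded norm of the map $T\mapsto\sum_kA_kTB_k$ [12]. It is consequently multiplicative under tensor products and computable by a semidefinite program [13]. The same holds for $\|R\|_\to$.

### 2. Proof of (4)

Suppose that $\sqrt q\,V=\mathbf A\mathbf B$, with a contractive row $\mathbf A$ and a contractive column $\mathbf B$. Complete each to a channel by adding Kraus operators. Their composition cannot signal from Alice to Bob, and it has $\sqrt q\,V$ as a Kraus operator.

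Conversely, a channel that cannot signal from Alice to Bob is a local channel of Bob's, followed by a message to Alice and a local channel of hers [14]. Its Stinespring isometry can be written as $GF$, where

$$F:\mathcal H_B\to\mathcal H_{B'}\otimes\mathcal K,\qquad G:\mathcal H_A\otimes\mathcal K\to\mathcal H_{A'}\otimes E.$$

If this channel dominates $q\mathcal V$, then $\sqrt q\,V=(\langle\phi|G)F$ with $\|\phi\|\le1$, as in (3). The largest $q$ in this direction is therefore $\|V\|_\leftarrow^{-2}$. Exchanging the parties proves (4).

### 3. Proof of (5)

The dual of $\|\cdot\|_\wedge$ is the jointly completely bounded norm [9]. Haagerup and Musat [11, Theorem 1.1 and Lemma 3.1] show that a bilinear form $u$ on C\*-algebras with $\|u\|_{\rm jcb}\le1$ splits as $u_1+u_2$, where

$$|u_1(a,b)|^2\le f_1(aa^\dagger)\,g_1(b^\dagger b),\qquad|u_2(a,b)|^2\le f_2(a^\dagger a)\,g_2(bb^\dagger)$$

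for some states $f_i,g_i$. By Cauchy–Schwarz, $|u_1(R)|\le\|R\|_\leftarrow$ and $|u_2(R)|\le\|R\|_\to$. Taking the supremum over $u$ gives (5).

## Appendix B: The failure probability

We first handle a perturbation that moves Bob's system into an orthogonal subspace. One of its Haagerup norms then enters only quadratically.

### 1. An unbalanced estimate

**Lemma.** *Let $\mathcal H_{A'}=\mathcal H_A$, let $w:\mathcal H_B\to\mathcal H_{B'}$ be an isometry, and let $w^\dagger R=0$. If $\|R\|_\to\le\delta$ and $\|R\|_\leftarrow\le\delta/\sqrt N$ for a positive integer $N$, then*

$$\|1\otimes w+R\|_\wedge\le1+8\delta^2+1/N.$$

*Proof.* Introduce $T=\sum_{j=1}^N|j\rangle\langle j|_A\otimes|j\rangle_B$, which copies a label from Alice to Bob. It has $\|T\|_\to\le1$ and $\|T\|_\leftarrow\le\sqrt N$. Both Haagerup norms of $R\otimes T$ are thus at most $\delta$. By (5), for any $c>2\delta$ there are contractions $\alpha,\beta$ with

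$$R\otimes T=c\,\langle\phi|\alpha\otimes\beta|\psi\rangle.$$

Multiplying $\beta$ by $1-ww^\dagger$, we may assume $w^\dagger\beta=0$. Put $\alpha_j=\langle j|\alpha|j\rangle$ and $\beta_j=\langle j|\beta$. Then

$$\|\alpha_j\|\le1,\qquad\sum_j\beta_j^\dagger\beta_j\le1,\qquad\langle\phi|\alpha_j\otimes\beta_j|\psi\rangle=R/c\quad\text{for every }j.$$

Give Alice the ancilla $E_A\oplus F_A$ and Bob the ancilla $E_B\oplus F_B$, in the state $\chi=(\psi+\phi)/\sqrt2$. Extend $\alpha_j$ and $\beta_j$ by zero, so that each maps the first summand to the second. Define

$$a_j=\frac{1+2c(\alpha_j-\alpha_j^\dagger)}{\sqrt{1+4c^2}},\qquad b_j=w\sqrt{1-\beta_j^\dagger\beta_j}+\beta_j.$$

The operator $\alpha_j-\alpha_j^\dagger$ is anti-Hermitian. Its two terms occupy opposite off-diagonal blocks, so its norm is at most one. Hence $a_j$ is a contraction. Since $w^\dagger\beta_j=0$, the operator $b_j$ is an isometry.

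In $\langle\chi|a_j\otimes b_j|\chi\rangle$, every term that changes the summand on only one side vanishes. The term $\alpha_j^\dagger\otimes\beta_j$ also vanishes, because $\chi$ has no component in $F_A\otimes E_B$. What remains is

$$\sqrt{1+4c^2}\,\langle\chi|a_j\otimes b_j|\chi\rangle=1\otimes wD_j+R,\qquad D_j=\langle\chi|\sqrt{1-\beta_j^\dagger\beta_j}\,|\chi\rangle.$$

Let $D$ be the average of the $D_j$. The inequality $0\le1-\sqrt{1-t}\le t$ on $[0,1]$ gives $\|1-D\|\le1/N$. By the triangle inequality,

$$\|1\otimes w+R\|_\wedge\le\sqrt{1+4c^2}+1/N.$$

Let $c\to2\delta$. ∎

### 2. Proof of Proposition 2(b)

Let $h=1+\varepsilon$ exceed both Haagerup norms of $V$. We show that

$$\|V\|_\wedge\le1+2700\,\varepsilon.\tag{B1}$$

For $\varepsilon>1/100$ this follows from (5), so assume $\varepsilon\le1/100$. Fix a unit vector $\xi\in\mathcal H_B$.

*Step 1: one term dominates.* Choose $V=\sum_kA_k\otimes B_k$ with $\sum_kA_kA_k^\dagger\le h$ and $\sum_kB_k^\dagger B_k\le h$. A unitary change of the index preserves both sums and makes the vectors $B_k\xi$ orthogonal. Call their squared norms $r_k$, with $r_0$ the largest. Then $\sum_kr_k\le h$, and $V^\dagger V=1$ gives

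$$\sum_kr_kA_k^\dagger A_k=1.$$

The $A_k$ are square, so the normalized trace of this identity gives $1\le r_0h$. It follows that $\sum_{k\ne0}r_k\le h-1/h$. Since $\|A_k\|^2\le h$ and $r_0\le h$,

$$A_0^\dagger A_0\ge(2-h^2)/h\ge1-3\varepsilon.$$

The same bound holds for $A_0A_0^\dagger$, and therefore $\sum_{k\ne0}A_kA_k^\dagger\le4\varepsilon$.

Write $V=\mathbf A\mathbf B$ in row–column form. Expanding the square and using $V^\dagger V=1$ gives

$$\|\mathbf B-\mathbf A^\dagger V\|^2\le2h-2=2\varepsilon.$$

Restricting to $k\ne0$, we obtain $\|\sum_{k\ne0}B_k^\dagger B_k\|^{1/2}\le(2+\sqrt2)\sqrt\varepsilon$. Consequently,

$$\|V-A_0\otimes B_0\|_\leftarrow\le7\varepsilon.$$

The singular values of $A_0$ lie in $[\sqrt{1-3\varepsilon},\sqrt h]$. Those of $B_0$ lie in $[(1-7\varepsilon)/\sqrt h,\sqrt h]$, since $V$ is an isometry. Polar decomposition gives a unitary $u$ and an isometry $w$ with $\|A_0-u\|\le2\varepsilon$ and $\|B_0-w\|\le7.5\varepsilon$.

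Replacing $V$ by $u^\dagger V$ changes none of its norms. After this replacement,

$$V=1\otimes w+R,\qquad\|R\|\le\|R\|_\leftarrow\le17\varepsilon.\tag{B2}$$

*Step 2: the other direction.* Now choose a new factorization $V=\mathbf B\mathbf A$, with a column $\mathbf A$ and a row $\mathbf B$ of norm at most $\sqrt h$. Put $\mathbf C=\mathbf B^\dagger w$. Since $\mathbf C^\dagger\mathbf A=1+w^\dagger R$,

$$\|\mathbf A-\mathbf C\|^2\le2\varepsilon+2\|R\|\le36\varepsilon.$$

The operator $\mathbf A$ acts only on Alice's input, and $\mathbf C$ only on Bob's. Taking the expectation in $\xi$ shows that the vector $v=\langle\xi|\mathbf C|\xi\rangle\in\mathcal K$ satisfies

$$\|\mathbf A-v\|\le6\sqrt\varepsilon,\qquad\|\mathbf C-v\|\le12\sqrt\varepsilon.$$

Split $R=R_0+R_1$, where $R_0=ww^\dagger R$. For the first part, write

$$w^\dagger R=(\mathbf C-v)^\dagger(\mathbf A-v)+L,\qquad L=v^\dagger\mathbf A+\mathbf C^\dagger v-v^\dagger v-1.$$

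The first term has $\|\cdot\|_\to\le72\varepsilon$, so $\|L\|\le89\varepsilon$.

The operator $L$ has the form $L_A\otimes1+1\otimes L_B$, and we may choose $\langle\xi|L_B|\xi\rangle=0$. Then $\|L_A\|\le\|L\|$ and $\|L_B\|\le2\|L\|$, so $\|L\|_\to\le267\varepsilon$. Equations (5) and (B2) now give

$$\|R_0\|_\wedge\le(72+267+17)\varepsilon=356\varepsilon.$$

For the second part, write

$$R_1=(1-ww^\dagger)\mathbf B(\mathbf A-v)+(1-ww^\dagger)\mathbf Bv.$$

The first term has $\|\cdot\|_\to\le6\sqrt{h\varepsilon}$. The second acts on Bob alone and has norm at most $17\varepsilon+6\sqrt{h\varepsilon}$. Therefore

$$\|R_1\|_\to\le17\sqrt\varepsilon,\qquad\|R_1\|_\leftarrow\le17\varepsilon.$$

*Step 3: conclusion.* Apply the lemma to $R_1$ with $\delta=17\sqrt\varepsilon$ and $N=\lfloor1/\varepsilon\rfloor$. This gives

$$\|V\|_\wedge\le\|1\otimes w+R_1\|_\wedge+\|R_0\|_\wedge\le1+(2312+2+356)\varepsilon,$$

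which proves (B1).

Let $h$ decrease to $p_c^{-1/2}$. The function $f(t)=1-(1+t)^{-2}$ is increasing and concave, with $f(0)=0$. Hence

$$1-p\le f(2700\varepsilon)\le2700f(\varepsilon)=2700(1-p_c).\qquad∎$$

## Appendix C: Non-local measurement of a general product

Write $U=\sum_x\Pi_x\otimes U_x$, where the unitaries $U_x=e^{-igxYP}$ commute.

### 1. Arbitrary meter states

On the $n$-torus, put $\Sigma(z)=\sum_xz_x$ and $f=\overline\Sigma/|\Sigma|$. By symmetry, $\mathbb E[z_xf(z)]=\kappa$ for every $x$, where $\kappa=\mathbb E|\Sigma|/n$.

Let $f_M$ be the product Fejér mean of $f$, of degree less than $M$ in each variable. It satisfies $|f_M|\le1$ and $\mathbb E[z_xf_M(z)]=(1-1/M)\kappa$.

Let each $z_x$ range over the $(M+1)$th roots of unity, and define the contractions

$$A_z=\sum_xz_x\Pi_x,\qquad B_z=f_M\big((z_xU_x^\dagger)_x\big).$$

Averaging $z_xB_z$ over this grid selects exactly one Fourier coefficient and gives $(1-1/M)\kappa\,U_x$. The average of $A_z\otimes B_z$ is therefore $(1-1/M)\kappa\,U$. The basic scheme succeeds with probability $(1-1/M)^2\kappa^2$, which tends to $\kappa^2$.

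Sawa's inequality [15] states that $\mathbb E|\sum_xc_xz_x|\ge\frac{\sqrt\pi}2\|c\|_2$. It gives $\kappa^2\ge\pi/(4n)$.

A continuous meter can be prepared in a state so narrow that its $n$ shifts are orthogonal for a given $y\neq0$. Equation (1) then gives $p\le1/n$. This proves (i).

### 2. The strong limit

The upper bound is again (1). To attain it, label the eigenvalues of $X$ by $j\in\mathbb Z_n$ and put

$$H_{kj}=e^{2\pi ikj/n}\,e^{i\pi j(j+n)/n}.$$

The matrix $H/\sqrt n$ is unitary. Its second factor is a Chu sequence [16], whose cyclic autocorrelations vanish at nonzero shifts. Hence $|\sum_jH_{kj}|=\sqrt n$ for every $k$. Define

$$A_k=\sum_jH_{kj}\Pi_j,\qquad B_k=\frac1{\sqrt n}\sum_j\overline{H_{kj}}\,U_j|0\rangle.$$

Each $B_k$ is an isometry. On an eigenspace of $Y$ with $y\ne0$ this follows from the orthogonality of the shifted pointers. On the kernel of $Y$ it follows from the row sums of $H$.

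Finally, $\frac1n\sum_kA_k\otimes B_k=U|0\rangle/\sqrt n$. The basic scheme succeeds with probability $1/n$, which proves (ii).

### 3. A Gaussian pointer

Choose $|y|=\|Y\|$ and the two extreme eigenvalues of $X$. The resulting pointer states have overlap $o=e^{-2s^2}$, and hence trace distance $\sqrt{1-o^2}$. Equation (1) gives the first inequality in (6).

Shifting $X$ by a constant changes $U$ only by a local unitary of Bob's, so assume $\|X\|=\Delta$. Every term of

$$U|0\rangle=\sum_j\frac{(-ig)^j}{j!}\,X^j\otimes Y^jP^j|0\rangle$$

is a product operator, and remains one after projection onto the finite-dimensional output space. Since $\|P^j|0\rangle\|=\sigma^j\sqrt{(2j-1)!!}$, the triangle inequality gives the last inequality in (6).

For $n=2$, write $X=\Delta Z$ with $Z^2=1$. Then

$$U|0\rangle=1\otimes V_c-iZ\otimes V_s,\qquad V_c=\cos(g\Delta YP)|0\rangle,\qquad V_s=\sin(g\Delta YP)|0\rangle.\tag{C1}$$

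With $O=e^{-2g^2\sigma^2\Delta^2Y^2}\ge o$, the Gaussian averages are

$$V_c^\dagger V_s=0,\qquad V_c^\dagger V_c=\frac{1+O}2,\qquad V_s^\dagger V_s=\frac{1-O}2.$$

Choose $\theta\in(0,\pi/4]$ with $\tan^2\theta=\sqrt{(1-o)/(1+o)}$. Direct expansion gives

$$U|0\rangle=\frac12\sum_\pm e^{\pm i\theta Z}\otimes W_\pm,\qquad W_\pm=\frac{V_c}{\cos\theta}\mp\frac{V_s}{\sin\theta}.$$

Moreover,

$$W_\pm^\dagger W_\pm=\frac{1+O}{2\cos^2\theta}+\frac{1-O}{2\sin^2\theta}\le1+\sqrt{1-o^2}.$$

The inequality holds because the middle expression is non-increasing in $O$ and equals the right side at $O=o$. The basic scheme with $N=2$ therefore attains the causality bound. This proves (iii). ∎

## Appendix D: The projector $\Pi_{1,1}$

### 1. Proof of (7)

Since $\mathbb E|1+z|=4/\pi$, Proposition 3(i) gives $p\ge4/\pi^2$.

For the converse, take a scheme with success probability $q$ and use (3). Its derivation does not require Bob's system to be finite-dimensional. Put $a_x=\langle x|a|x\rangle$ for $x=0,1$.

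Given a phase $z$, take the expectation of (3) with Bob's qubit in $|1\rangle$ and a meter state for which $\langle e^{-igP}\rangle$ is arbitrarily close to $z$. This compresses $b$ to a contraction $b_z$. The quantity

$$\langle\phi|(a_0+\bar za_1)\otimes b_z|\psi\rangle$$

is then arbitrarily close to $2\sqrt q$.

Enlarge Alice's ancilla so that $a_0$ and $a_1$ dilate to unitaries. Write $a_0^\dagger a_1=\sum_\lambda\lambda Q_\lambda$ for the spectral decomposition, and put $\phi'=a_0^\dagger\phi$. The projectors $Q_\lambda$ commute with $b_z$, so for every $z$,

$$2\sqrt q\le\sum_\lambda|1+\bar z\lambda|\,\|Q_\lambda\phi'\|\,\|Q_\lambda\psi\|.$$

Averaging over $z$ and using Cauchy–Schwarz gives $2\sqrt q\le4/\pi$.

For the causality bound, let $Z=|0\rangle\langle0|-|1\rangle\langle1|$ and write

$$U=1\otimes\frac{U_0+U_1}2+Z\otimes\frac{U_0-U_1}2.$$

In either ordering, this is a row–column factorization with product of norms $\sqrt2$. The channels constructed in App. A give $p_c\ge1/2$, and (1) gives equality.

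### 2. Purely local post-selection

In (C1), choose $\gamma$ with $\tan^2\gamma=\|V_s\|/\|V_c\|$. Let the parties share $\cos\gamma|00\rangle+\sin\gamma|11\rangle$ and post-select on the local operators

$$\cos\gamma\,1\otimes\langle0|+\sin\gamma\,Z\otimes\langle1|,\qquad\frac{V_c}{\|V_c\|}\otimes\langle0|-i\frac{V_s}{\|V_s\|}\otimes\langle1|.$$

Both are contractions, the second because $V_c^\dagger V_s=0$. Together they produce $U|0\rangle/(\|V_c\|+\|V_s\|)$.

Here $\|V_c\|\le1$ and $\|V_s\|=\sqrt{(1-o)/2}$. The success probability is at least $(1+2^{-1/2})^{-2}$, and it tends to one as $g\to0$.

## Appendix E: Comparison with other methods

**Measurement schemes.** For special spectra, Ref. [5] reaches $1/n$ by also accepting runs that couple to a rescaled observable. We count only runs that give the prescribed coupling. The deterministic schemes for sums and modular sums [17], and those for spin products [7], decode the result from both laboratories and apply to restricted classes of observables. The universal schemes [1, 2] destroy the measured state. We use them only on ancillas.

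**Combinations of local operations.** The basic scheme is a distributed form of the linear combination of unitaries [18]. Related constructions appear in fast protocols for non-local gates [19], which allow communication followed by corrections, and in circuit cutting [20], which estimates expectation values. The random phases of App. C are a standard tool in proofs of Grothendieck-type inequalities.

**Causality bounds.** Genkina, Chiribella and Hardy [21] identified causality as the exact limit on simulating a channel backwards in time. There the constraint acts in a single direction. The logarithms of our directional bounds are, up to sign, the one-way max-relative entropies of [22], where their additivity is also proved. The stability of no-signalling for unitaries is studied in [23] in terms of distances between channels, rather than exact heralded implementation.

**Tensor norms.** Tensor norms were applied to the communication cost of non-local measurements in [24]. The closest mathematical precedent is the work of Cooney, Junge, Palazuelos and Pérez-García [25]. They express the values of rank-one games through operator space norms and derive a factor-four approximation from the Grothendieck theorem. Proposition 2(a) applies the dual form of that inequality to exact implementation. Proposition 2(b), which keeps the error proportional to the causal failure probability, requires the further argument of App. B.
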